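\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CM}{\mathrm{CM}_n(\bar d)}
\newcommand{\UG}{\mathrm{UG}_n(\bar d)}

\begin{document}
\title{Necessary and sufficient conditions for the optimality of the degree-greedy algorithm in Configuration Model graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the degree-greedy algorithm finds an independent set of asymptotically maximum size in a sparse random graph with given degrees. The criterion is a single inequality for the generating function of the degrees, and only a first moment is assumed. When it fails, every sequential algorithm misses the independence number by a linear amount. A strict version of the criterion characterises the limiting degree distributions that guarantee, with high probability, an exactly maximum independent set. This answers two questions of Jonckheere and S\'aenz. For Erd\H{o}s--R\'enyi graphs it proves the conjectured converse of the $e$-phenomenon: the algorithm is suboptimal at every mean degree larger than $e$.
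\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{independent} if no two of them are adjacent. The largest size of such a set is the \emph{independence number} $\alpha(G)$. Throughout, $n$ is the number of vertices.

A \emph{sequential algorithm} builds an independent set one vertex at a time. All vertices start \emph{unexplored}. At each step an unexplored vertex is selected and becomes \emph{active}, and its unexplored neighbours become \emph{blocked}. The unexplored vertices induce the \emph{remaining graph}, and the algorithm stops when this graph is empty. We let the selection depend in any way on the degree sequence, on the edges incident to explored vertices, and on independent randomness. In particular, it may use all present and past degrees in the remaining graph. The \emph{degree-greedy} algorithm selects a uniform vertex of minimum degree in the remaining graph. We write $\sigma_{DG}(G)$ for the size of its output.

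Karp and Sipser \cite{KS} and Aronson, Frieze and Pittel \cite{AFP} studied leaf removal in Erd\H{o}s--R\'enyi graphs. Their results imply that degree-greedy is optimal when the mean degree $\lambda$ is smaller than $e$. Wormald \cite{W} analysed the algorithm on random regular graphs. The closest work to ours is that of Jonckheere and S\'aenz \cite{JS}. They consider Configuration Models whose limiting degree $D$ has law $(p_k)$, mean $\lambda$, generating function $G_D$ and a finite second moment. They prove that
\begin{equation}\label{eq:JS}
G_D''(1-p_1/\lambda)<\lambda
\end{equation}
implies $\sigma_{DG}(G)=\alpha(G)+\mathcal O_\PP(n^\varepsilon)$ for all $\varepsilon>0$, and they widen this sufficient condition by iterating a map on degree distributions. They ask when the output is exactly maximum, and they conjecture that the second moment is not needed.

Less is known about suboptimality. Local algorithms are suboptimal when the degree is large \cite{GS,RV}. For particular regular graphs, one can compare degree-greedy numerically with better algorithms \cite{DZ}. For Erd\H{o}s--R\'enyi graphs, suboptimality in the range $\lambda>e$ is recorded as a conjecture in \cite{UBJS}.

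\paragraph{Characterisation of maximum independent sets.}
The ratio $\alpha(G)/n$ converges for sparse Erd\H{o}s--R\'enyi and regular graphs \cite{BGT}, and its limit was identified for regular graphs of large degree in \cite{DSS}. At small degrees, exact values come from leaf removal. The size of the graph that survives leaf removal was computed for general degrees by physics methods in \cite{LCZP}, and rigorously in \cite{CLZ} for bounded degrees under a stability assumption. The critical Erd\H{o}s--R\'enyi case is treated in \cite{BC}. This size does not decide whether degree-greedy is optimal: Section~\ref{sec:apps} gives a graph of minimum degree $3$ on which it is asymptotically optimal.

\paragraph{Contribution.}
Theorem~\ref{thm:asym} gives a necessary and sufficient condition for asymptotic optimality, and its negative half covers all sequential algorithms. Theorem~\ref{thm:exact} gives the corresponding condition for exact optimality. In particular, it replaces the error term under \eqref{eq:JS} by zero. Both theorems assume only a first moment.

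The proofs rest on two observations. First, by a symmetry argument, selecting a vertex of degree at least $2$ is a mistake with probability bounded away from zero. No knowledge of $\alpha(G)$ is needed for this. Second, all sequential algorithms obey the same two balance equations, and these determine whether linearly many such selections are needed.

\section{Main results}

\subsection{First characterisation of optimality}

\paragraph*{Criterion for deterministic graphs.}
We allow multigraphs. Degrees count half-edges, and loops are disregarded when deciding independence. Let $N[v]$ consist of $v$ and its neighbours.

\begin{definition}
The \textbf{cost} of selecting $v$ in a graph $H$ is
\[
\Delta(H,v):=\alpha(H)-1-\alpha(H-N[v]).
\]
The selection is a \textbf{guess} if $v$ has degree at least $2$ in $H$.
\end{definition}

The cost is zero exactly when $v$ lies in some maximum independent set. The following facts are standard; see \cite{KS,BG,JS}.

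\begin{lemma}\label{lem:det}
\begin{enumerate}[(i)]
\item If a run selects $w_1,\dots,w_m$ in the remaining graphs $G_0=G,\dots,G_{m-1}$, then $\alpha(G)-m=\sum_i\Delta(G_{i-1},w_i)$. Selecting a vertex of degree $d$ costs between $0$ and $\max(d-1,0)$.
\item The graph left by selecting vertices of degree at most $1$ for as long as possible does not depend on the choices made. We call it the \textbf{core}.
\item If the core is a disjoint union of cycles, every run of degree-greedy finds a maximum independent set.
\end{enumerate}
\end{lemma}

\paragraph*{The cost of a guess in a random graph.}
Let $\bar d=(d_v)_{v\le n}$ be a degree sequence with even sum $\ell$ and with $n_k$ entries equal to $k$. The Configuration Model $\CM$ pairs the $\ell$ half-edges uniformly at random. Conditioned on being simple, it is the uniform simple graph $\UG$ with these degrees. We write w.h.p.\ for ``with probability tending to $1$''.

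\medskip\noindent
\textbf{First moment assumption (FM):} \emph{there is a probability distribution $(p_k)_{k\ge0}$, of mean $\lambda\in(0,\infty)$, such that $n_k/n\to p_k$ for every $k$ and $\ell/n\to\lambda$.}
\medskip

Call a degree sequence \emph{$\gamma$-mixed} if, for some $2\le m\le1/\gamma$, it has at least $\gamma n$ entries equal to $m$ and at least $\gamma n$ entries equal to $m-1$.

\begin{proposition}\label{prop:cost}
For every $\gamma>0$ there is $c_0>0$ such that the following holds for large $n$. Let $H$ be a Configuration Model with a $\gamma$-mixed degree sequence and at most $n/\gamma$ half-edges. If $v$ is a given vertex whose degree lies in $[2,1/\gamma]$, then $\PP(\Delta(H,v)\ge1)\ge c_0$.
\end{proposition}

\subsection{Complete characterisation of optimality}

For $x\in[0,1]$ put
\[
\phi(x):=\frac{G_D'(1-x)}{\lambda}=\frac1\lambda\sum_{k\ge1}kp_k(1-x)^{k-1}.
\]
This function is continuous, convex and non-increasing, and $\phi(0)=1$. It has a unique fixed point $x_*\in(0,1]$.

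\medskip\noindent
\textbf{Weak criterion (WC):} \emph{$\phi(\phi(x))\ge x$ for all $x\in[0,x_*]$.}

\medskip\noindent
\textbf{Strict criterion (SC):} \emph{$\phi(\phi(x))>x$ for all $x\in[0,x_*)$, and $|\phi'(x_*)|<1$.}

\begin{theorem}[Asymptotic optimality]\label{thm:asym}
Assume (FM), and let $G\sim\CM$ or $G\sim\UG$.
\begin{enumerate}[(a)]
\item If (WC) holds, then $\sigma_{DG}(G)=\alpha(G)+o_\PP(n)$ and
\[
\frac{\alpha(G)}n\xrightarrow{\PP}G_D(1-x_*)+\frac\lambda2x_*^2 .
\]
\item If (WC) fails, there is $c>0$, depending only on $(p_k)$, such that for every sequential algorithm the output has w.h.p.\ at most $\alpha(G)-cn$ vertices.
\end{enumerate}
\end{theorem}

Thus degree-greedy is asymptotically optimal whenever any sequential algorithm is.

\begin{theorem}[Exact optimality]\label{thm:exact}
Let $(p_k)$ have finite positive mean.
\begin{enumerate}[(a)]
\item If (SC) and (FM) hold, and $G\sim\CM$ or $G\sim\UG$, then w.h.p.\ every run of degree-greedy finds a maximum independent set.
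\item If (SC) fails, there are degree sequences satisfying (FM) with limit $(p_k)$ such that $\liminf_n\PP(\sigma_{DG}(G)<\alpha(G))>0$ for $G\sim\CM$.
\end{enumerate}
\end{theorem}

Condition \eqref{eq:JS} reads $|\phi'(\phi(1))|<1$. It makes $\phi$ a contraction on its range $[\phi(1),1]$. Then $|\phi'(x_*)|<1$ and $x_*$ is the only fixed point of $\phi\circ\phi$, so (SC) holds. Hence Theorem~\ref{thm:exact}(a) contains the main theorem of \cite{JS}.

\subsection{Erd\H{o}s--R\'enyi graphs}

\begin{corollary}\label{cor:ER}
Let $G$ be the Erd\H{o}s--R\'enyi graph with edge probability $\lambda/n$.
\begin{enumerate}[(i)]
\item If $\lambda<e$, then $\sigma_{DG}(G)=\alpha(G)$ w.h.p.
\item If $\lambda=e$, then $\sigma_{DG}(G)=\alpha(G)+o_\PP(n)$, but $\liminf_n\PP(\sigma_{DG}(G)<\alpha(G))>0$.
\item If $\lambda>e$, there is $c(\lambda)>0$ such that every sequential algorithm outputs w.h.p.\ at most $\alpha(G)-c(\lambda)n$ vertices.
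\end{enumerate}
\end{corollary}

Part (i) and the first half of (ii) already follow from \cite{KS,AFP}.

\begin{proof}
Given its degrees, $G$ is a uniform simple graph. The degrees satisfy (FM) in probability, with $\phi(x)=e^{-\lambda x}$. Passing to almost surely convergent subsequences, we may apply Theorems~\ref{thm:asym} and~\ref{thm:exact}(a). We have
\[
(\phi\circ\phi)'(x)=\lambda^2\phi(x)e^{-\lambda\phi(x)}\le\lambda/e .
\]
This gives (SC) for $\lambda<e$ and (WC) for $\lambda=e$. The number $t=|\phi'(x_*)|=\lambda x_*$ solves $te^t=\lambda$. If $\lambda>e$ then $t>1$, so (WC) fails just to the left of $x_*$.

It remains to prove the second half of (ii). Let $D_k$ count the vertices of degree $k$ in the core. By \cite[Theorem 1]{BC}, the variables $n^{-3/5}D_2$, $n^{-2/5}D_3$ and $n^{-1/5}D_4$ converge in law to positive finite limits, $D_5$ is tight, and w.h.p.\ no degree exceeds $5$. Given its degrees, the core is a uniform simple graph. Let it have $U$ half-edges, of which $B$ are at vertices of degree at least $3$. We may assume $B\sim3D_3\to\infty$ and $T:=U/B\to\infty$.

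The first guess is a vertex $v$ of degree $2$. In the Configuration Model with the degrees of the core, walk from $v$ in both directions through vertices of degree $2$. For each pair of even numbers $a,a'\in[2,T]$, the probability that the walks end after $a$ and $a'$ edges, at distinct vertices $w,w'$ of degree $3$, is at least $(e^{-2}+o(1))T^{-2}$. So the union of these disjoint events has probability bounded away from zero. Deleting the interior of the path from $w$ to $w'$ leaves a Configuration Model $H$ with bounded degrees, which is simple with probability bounded away from zero \cite{J}. The union therefore has probability bounded away from zero in the core as well. There, given the path, $H$ is a uniform simple graph.

The algorithm activates the interior vertices at even distance from $v$ and then continues on $H$, where $w$ and $w'$ have degree $2$. Every edge of $H$ has an end that is never activated. So at least a fraction $1/2-o(1)$ of the degree $2$ vertices of $H$ are never activated. By symmetry, both $w$ and $w'$ are among them with probability at least $1/4-o(1)$. In that case, exchanging the active and blocked interior vertices of the path enlarges the independent set.
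\end{proof}

\subsection{Other applications}\label{sec:apps}

\paragraph{Power-law distributions.}
Suppose that $q_k:=kp_k/\lambda$ is non-increasing for $k\ge1$. Then
\[
x\phi(x)=\sum_{k\ge1}(q_k-q_{k+1})\bigl(1-(1-x)^k\bigr)
\]
has a positive derivative on $(0,1)$. For $x<x_*$ and $y=\phi(x)>x$ this gives $y\phi(y)>xy$, that is, $\phi(\phi(x))>x$. It also gives $x_*(1+\phi'(x_*))>0$ if $x_*<1$; if $x_*=1$, then $\phi$ is constant. So (SC) holds. In particular, degree-greedy is w.h.p.\ exactly optimal for $p_k\propto k^{-\beta}$, $k\ge1$, for every $\beta>2$. Asymptotic optimality for $\beta>3$ is in \cite{JS}, and the absence of a giant core for these laws was found in \cite{LCZP}.

\paragraph{Minimum degree three.}
If $p_1=p_2=0$ and the variance is finite, then $\phi\circ\phi$ and its derivative vanish at $0$, so (WC) fails. Hence all sequential algorithms are suboptimal on random $d$-regular graphs, for every $d\ge3$.

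Infinite variance can reverse this. The function $\phi(x)=(1-\sqrt x)^2$ is an involution, which appears in the work of Martin and Stasi\'nski \cite{MS} on minimax recursions. The power series $\phi(1-t)=2-t-2\sqrt{1-t}=t^2/4+t^3/8+\cdots$ has non-negative coefficients. So $\phi$ comes from a degree distribution on $\{3,4,\dots\}$, with $\lambda=6$ and $p_k\asymp k^{-5/2}$. Here (WC) holds with equality, and $x_*=1/4$. With minimum degree $3$ the core is the whole graph. Yet degree-greedy is asymptotically optimal, and $\alpha(G)/n\to5/16+3/16=1/2$.

\section{Proofs}

\subsection{Proof of Lemma \ref{lem:det} on deterministic graphs}

(i) The sum telescopes. The cost is non-negative because $v$ can be added to any independent set of $H-N[v]$. The upper bound holds because an independent set has at most $\max(d,1)$ vertices in $N[v]$.

(ii) Let $u\ne v$ have degree at most $1$. If they are adjacent, both selections delete the same isolated edge. Otherwise each can be selected after the other, with the same result. Induction on the number of vertices gives the claim.

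(iii) Every run reaches the core at no cost. From then on all degrees are at most $2$. A vertex of minimum degree then has degree at most $1$ or lies in a component that is a cycle. In both cases it costs nothing. \qed

\subsection{Proof of Proposition \ref{prop:cost}}

\begin{lemma}\label{lem:sym}
Let $H$ be a Configuration Model with $U$ half-edges and $N$ vertices of degree $j\ge1$. Let $I$ be an independent set of $H$, chosen by a possibly random rule that is invariant under relabelling the vertices. Then $r$ given vertices of degree $j$ all lie outside $I$ with probability at least
\[
\Bigl(\frac{N-1}{2U}-\frac rN\Bigr)_+^{\,r}.
\]
\end{lemma}

\begin{proof}
Let $X$ count the vertices of degree $j$ outside $I$. Mark one half-edge at each vertex of degree $j$. The edges joining two marked half-edges form a matching, and each has an end outside $I$. Hence $\EE X\ge\binom N2/(U-1)$. Given $X$, the vertices it counts form a uniform subset of the $N$ vertices, by symmetry. The required probability is therefore at least $\EE[((X-r)_+/N)^r]$, and Jensen's inequality finishes the proof.
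\end{proof}

Let $d$ be the degree of $v$, and let $m$ be as in the definition of a mixed sequence. Pair the half-edges of $v$, and then those of its neighbours. For large $n$, with probability at least $\gamma^{2dm}$, each pairing reaches a new vertex of degree $m$. On this event $v$ has $d$ pairwise non-adjacent neighbours. They have $r=d(m-1)$ further neighbours, which we call \emph{witnesses}.

Given these pairings, $H'=H-N[v]$ is a Configuration Model. It has at least $\gamma n$ vertices of degree $m-1$, and the witnesses are among them. Apply Lemma~\ref{lem:sym} to a uniformly chosen maximum independent set $I$ of $H'$. For large $n$, with probability at least $(\gamma^2/3)^r$, the set $I$ contains no witness. We can then add all $d$ neighbours of $v$ to $I$. Hence $\alpha(H)\ge\alpha(H')+d$ and $\Delta(H,v)\ge d-1\ge1$. Since $d,m\le1/\gamma$, the proposition follows. \qed

\subsection{Hydrodynamic limit results}

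In this section we assume (FM), and the sequential algorithm is arbitrary. Under (FM) the degrees are uniformly integrable:
\begin{equation}\label{eq:UI}
\lim_{K\to\infty}\limsup_n\frac1n\sum_{k>K}kn_k=0.
\end{equation}
So any $o(n)$ vertices have total degree $o(n)$. In particular the maximum degree is $o(n)$, and so is the total degree of any $N[v]$.

We write w.o.p.\ (with overwhelming probability) for ``with probability at least $1-e^{-cn}$, for some $c>0$ and all large $n$''. Bollob\'as and Riordan \cite[Lemma 21]{BR} proved that under (FM) the graph $\CM$ is simple with probability $e^{-o(n)}$. So any statement about the graph and the run that holds w.o.p.\ for $\CM$ also holds w.o.p.\ for $\UG$.

\paragraph*{Stochastic description.}
We build $\CM$ during the run, using clocks on the half-edges as in Janson and Luczak \cite{JL}. Each half-edge rings at an independent uniform time in $(0,1)$, and is \emph{silent} before that. It is \emph{free} until it is paired or chosen as a \emph{source}.

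A step that selects $v$ proceeds as follows. While some explored vertex has a free half-edge, choose one as the source, taking those of $v$ first. Wait until a free half-edge rings, and pair it with the source. If the source belongs to $v$ and its partner to an unexplored vertex, block that vertex. When no explored vertex has an unpaired half-edge we are at a \emph{pause}, and the next step starts at the same instant. The initial state is also a pause.

Free half-edges are silent, and each source receives a uniform free partner. So this construction runs the algorithm on $\CM$. At a pause, given the past, the remaining graph is a Configuration Model with the current degrees.

Call a time \emph{red} if the source waiting just before it belongs to an active vertex, and let $\chi$ be the indicator of the red times. At time $s$ set
\[
x=\int_0^s\chi,\qquad b=s-x,\qquad z=1-s,\qquad y=1-b=x+z .
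\]
The clock of a source keeps running, even after it is paired. A half-edge becomes \emph{red} if it rings at a red time, whether or not it is free. A vertex with no red half-edge is \emph{clean}. We track the following counts:
\begin{itemize}
\item $U$, the free half-edges;
\item $S$ and $Z$, the present and past sources at active vertices that are silent and red, respectively;
\item $N_{k,j}$, the clean vertices, explored or not, with initial degree $k$ and $j$ silent half-edges;
\item $R_k$ for $k\ge2$, the guesses made so far at current degree $k$;
\item $F_k$, those of these guesses whose $k$ half-edges are all still silent.
\end{itemize}
Let $W=\sum_{k\ge2}kR_k$ be the total degree of the guesses.

Fix $\delta\in(0,1)$. For random errors, $o(n)$ will denote a term that, for each $\varepsilon>0$, is w.o.p.\ at most $\varepsilon n$ in absolute value throughout $[0,1-\delta]$. We use $o(1)$ in the same way, and write $X\approx Y$ for $X=Y+o(n)$.

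\begin{lemma}\label{lem:fluid}
For fixed $k$ and $j$,
\[
U\approx\ell z^2,\qquad S\approx\ell zx,\qquad Z\approx\frac{\ell x^2}2,\qquad N_{k,j}\approx n_k\binom kjz^jb^{k-j},
\]
and $F_k\ge z^kR_k-o(n)$. Moreover, there are $\ell z+o(n)$ silent half-edges, and $n_kksz^{k-1}+o(n)$ vertices of initial degree $k$ at which exactly one half-edge has rung.
\end{lemma}

\begin{proof}
Each silent half-edge rings at rate $1/z$. Let $X$ count the rings in a predictable set of silent half-edges, and let $A\le\ell/\delta$ be its compensator. Then $\exp(\theta X-(e^\theta-1)A)$ is a supermartingale for every real $\theta$. The maximal inequality, with small $\theta$ of either sign, gives $X\approx A$.

Each ring of a free half-edge uses up one source, and at most one source is waiting. Hence, with integrals over $[0,s]$,
\begin{gather*}
U\approx\ell-\int\frac{2U}z,\qquad S\approx\int\frac{U\chi-S}z,\qquad Z\approx\int\frac{S\chi}z,\qquad F_k\approx R_k-\int\frac{kF_k}z,\\
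N_{k,j}\approx n_k\mathbf 1_{\{j=k\}}+\int\frac{(j+1)N_{k,j+1}(1-\chi)-jN_{k,j}}z .
\end{gather*}
For every realisation of $\chi$, the stated expressions solve these linear equations exactly. The equation for $F_k$ is solved by
\[
z^k\int_{[0,s]}(1-t)^{-k}\,dR_k(t)\ \ge\ z^kR_k .
\]
The coefficients are bounded on $[0,1-\delta]$, so Gronwall's inequality gives the estimates. The last sentence of the lemma follows by the same argument with $\chi$ replaced by $0$.
\end{proof}

Let $\tau(s)$ be the first pause at or after time $s$. A step pairs $o(n)$ half-edges, and $U\approx\ell z^2$. So for fixed $s<1$, the pause $\tau(s)$ occurs at time $s+o(1)$.

At a pause we use three more counts:
\begin{itemize}
\item $L$, the unexplored vertices of current degree $1$;
\item $J$, the silent half-edges at active vertices that are not clean;
\item $F$, the silent half-edges at clean active vertices having at least two silent half-edges.
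\end{itemize}

\begin{lemma}[Balance equations]\label{lem:balance}
At all pauses in $[0,1-\delta]$ we have $F_k\le F$, $J+F\le W$, and
\begin{align}
J&\approx\ell z\,\bigl(y-\phi(x)\bigr),\label{eq:B1}\\
L&\approx\ell z\,\bigl(\phi(y)-x\bigr)+J+F.\label{eq:B2}
\end{align}
\end{lemma}

\begin{proof}
At a pause, every unexplored vertex is clean, and its silent half-edges are its free ones. No blocked vertex is clean. Every silent half-edge of an active vertex has been a source. A vertex selected at degree at most $1$ contributes to neither $J$ nor $F$. These facts give the two inequalities, and also
\[
\sum_{k,j}jN_{k,j}=U+S-J,\qquad \sum_kN_{k,1}=L+S-J-F.
\]
By Lemma~\ref{lem:fluid} and \eqref{eq:UI},
\[
\sum_{k,j}jN_{k,j}\approx\sum_kn_kkz(z+b)^{k-1}\approx\ell z\phi(x),\qquad
\sum_kN_{k,1}\approx\sum_kn_kkzb^{k-1}\approx\ell z\phi(y).
\]
Now substitute $U\approx\ell z^2$ and $S\approx\ell zx$.
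\end{proof}

Let $\bar x(s)\in[0,x_*]$ solve $\phi(\bar x)-\bar x=1-s$. It increases continuously from $0$ to $x_*$. The function $u\mapsto\phi(u)-u$ has slope at most $-1$, and $y=x+z$. So \eqref{eq:B1} gives, at pauses,
\begin{equation}\label{eq:xbar}
|x-\bar x(s)|\le\frac W{\ell\delta}+o(1).
\end{equation}

\subsection{Proof of Theorem \ref{thm:asym}}

All estimates below hold w.o.p., so it suffices to treat $\CM$.

\paragraph*{Part (a).}
Let $\psi(u)=u+\phi(u)$, a convex function. We claim that (WC) implies
\begin{equation}\label{eq:psi}
\psi(u')\ge\psi(u)\quad\text{whenever }\max(u,\phi(u))\le u'\le1 .
\end{equation}
If $u<x_*$, then $\phi(u)>u$ and $\psi(\phi(u))-\psi(u)=\phi(\phi(u))-u\ge0$. By convexity $\psi$ is non-decreasing on $[\phi(u),1]$, which proves the claim for such $u$. Letting $u\uparrow x_*$ shows that $\psi$ is non-decreasing on $[x_*,1]$, which covers $u\ge x_*$.

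At pauses, \eqref{eq:B1} and \eqref{eq:B2} give
\[
L\approx\ell z\bigl(\psi(y)-\psi(x)\bigr)+F .
\]
We have $y\ge x$, and $y\ge\phi(x)-o(1)$ because $J\ge0$. By \eqref{eq:psi} and the uniform continuity of $\psi$, it follows that $F\le L+o(n)$.

Degree-greedy guesses only when $L=0$. Consider the pause just before its last guess in $[0,1-\delta]$, if there is one. There $\delta^kR_k\le F+o(n)=o(n)$ for every fixed $k$. Since $\sum_{k>K}kR_k\le\sum_{k>K}kn_k$, we obtain from \eqref{eq:UI} that
\begin{equation}\label{eq:few}
W=o(n)\quad\text{on }[0,1-\delta],\text{ for every }\delta>0 .
\end{equation}

Now evaluate all counts at $\tau(1-\delta)$. The later selections have total degree at most $U$. So Lemma~\ref{lem:det}(i) gives
\[
0\le\alpha(G)-\sigma_{DG}(G)\le W+U=\ell\delta^2+o(n).
\]
Clean vertices are active or unexplored. All but at most $U$ of the unexplored ones are isolated, and these will become active. The number of active vertices that are not clean differs from $Z$ by at most $W$. Thus $|\sigma_{DG}(G)-\sum_{k,j}N_{k,j}-Z|\le U+W$. By Lemma~\ref{lem:fluid} and \eqref{eq:xbar}, with $\bar x=\bar x(1-\delta)$,
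\[
\Bigl|\frac{\sigma_{DG}(G)}n-G_D(1-\bar x)-\frac\lambda2\bar x^2\Bigr|\le\lambda\delta^2+o(1).
\]
Letting $\delta\to0$ proves (a).

\paragraph*{Part (b).}
Choose $x_0\in(0,x_*)$ with $\phi(\phi(x_0))<x_0$. Define $s_0\in(0,1)$ by $\bar x(s_0)=x_0$, and take $\delta=(1-s_0)/2$. The chord of $\phi$ between $x_0$ and $\phi(x_0)$ has slope less than $-1$. Hence
\begin{equation}\label{eq:super}
\sum_kk(k-1)p_k>\lambda ,
\end{equation}
where the sum may be infinite. We show that linearly many guesses are made while the remaining degrees are mixed, and then add up their costs. All constants depend only on $(p_k)$.

\medskip\noindent\emph{(i) Early pauses are mixed.}
By \eqref{eq:super}, there are a finite set $\mathcal K\subset\{k\ge2:p_k>0\}$ and numbers $\kappa>0$ and $s_1\in(0,s_0)$ such that
\[
\sum_{k\in\mathcal K}k(k-1)p_k(1-s_1)^{k-1}\ge\lambda+\kappa,\qquad p_k(1-s_1)^k>\lambda s_1\quad(k\in\mathcal K).
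\]
At a pause at time $s\le s_1$, the explored vertices carry $\ell z-U+o(n)\le\lambda sn+o(n)$ silent half-edges. Subtract these from the counts in Lemma~\ref{lem:fluid}. For each $k\in\mathcal K$, at least $(p_k(1-s_1)^k-\lambda s_1)n-o(n)$ unexplored vertices have degree $k$. Also, the unexplored vertices with initial degree in $\mathcal K$ that have lost exactly one half-edge carry at least $\kappa sn-o(n)$ free half-edges. So for every $s_2\in(0,s_1)$ there is $\gamma>0$ such that, w.o.p., the remaining degrees are $\gamma$-mixed at all pauses in $[s_2,s_1]$.

\medskip\noindent\emph{(ii) Later pauses are mixed while $W$ is small.}
By \eqref{eq:super}, $p_m>0$ for some $m\ge3$. For $s\ge s_1$ we have
\[
s-\bar x(s)=1-\phi(\bar x(s))\ge b_1:=1-\phi(\bar x(s_1))>0 .
\]
Let $\eta>0$ be small, and consider a pause in $[s_1,1-\delta]$ with $W\le\eta n$. By \eqref{eq:xbar}, $b\ge b_1/2$. A clean vertex with at least two silent half-edges is unexplored unless it was a guess. So there are at least $N_{m,m}-W$ unexplored vertices of degree $m$, and at least $N_{m,m-1}-W$ of degree $m-1$. Both numbers are at least $(p_m\delta^mb_1/2-\eta)n-o(n)$, which exceeds $\eta n$ if $\eta$ is small.

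\medskip\noindent\emph{(iii) Many guesses are needed.}
Suppose that $W\le\eta n$ at $\tau(s_0)$. By \eqref{eq:xbar}, the pair $(x,y)$ is then within $\mathcal O(\eta)+o(1)$ of $(x_0,\phi(x_0))$. Also $J+F\le\eta n$. For small $\eta$, equation \eqref{eq:B2} would give $L<0$. Fix $\eta$ small enough for this and for (ii). Then w.o.p.\ $W>\eta n$ at $\tau(s_0)$.

So the guesses made from pauses with $W\le\eta n$ all precede $\tau(s_0)$, and their total degree exceeds $\eta n$. Choose $K$ with $\sum_{k>K}kp_k<\eta/5$, and choose $0<s_2<\min(s_1,\eta/(10\lambda))$. Guesses of degree above $K$ have total degree at most $\eta n/4$. Guesses made before time $s_2$ have total degree at most $2\lambda s_2n+o(n)\le\eta n/4$. Together with (i) and (ii), this gives a $\gamma>0$ for which the following holds w.o.p.:
\begin{equation}\label{eq:many}
\text{at least $\eta n/(2K)$ guesses of degree at most $K$ are made at $\gamma$-mixed pauses.}
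\end{equation}
We may decrease $\gamma$ so that $K\le1/\gamma$ and $\lambda<1/\gamma$.

\medskip\noindent\emph{(iv) Adding up the costs.}
Condition on the private randomness of the algorithm, forget the clocks, and reveal the pairs one at a time. For a vertex set $A$, put $\Phi_A(G)=|A|+\alpha(G-N[A])$. Let $Y$ be the conditional expectation of $\Phi_A(G)$ given the past, where $A$ is the current active set. Then $Y$ starts at $\EE\alpha(G)$ and ends at the size $\sigma$ of the output.

When $v$ is selected in the remaining graph $H$, the value of $Y$ drops by the conditional expectation of $\Delta(H,v)$. This drop is non-negative. By Proposition~\ref{prop:cost}, it is at least $c_0$ at each guess in \eqref{eq:many}.

When a pair is revealed, $Y$ makes a martingale increment of absolute value at most $4$. Indeed, exchanging two possible partners of the source is a bijection between the corresponding completions of the pairing. It alters only edges among at most four vertices, so it changes $\Phi_A$ by at most $4$.

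There are $\ell/2$ pairs, so these increments sum to $o(n)$ by the Azuma--Hoeffding inequality. The same argument with $A=\emptyset$ gives $\alpha(G)=\EE\alpha(G)+o(n)$. Hence w.o.p.
\[
\alpha(G)-\sigma\ge\frac{c_0\eta}{2K}\,n-o(n),
\]
which proves (b). \qed

\subsection{Proof of Theorem \ref{thm:exact}}

\paragraph*{Part (a).}
By Lemma~\ref{lem:det}, it suffices to reach, without guessing, a graph in which no component has more edges than vertices. The core of such a graph is a disjoint union of cycles. As in \cite{JS}, we remove leaves until the remaining graph is subcritical.

By (SC), $p_1=\lambda\phi(\phi(0))>0$, and we can fix $\delta\le1/2$ such that
\[
\nu_0:=|\phi'(\bar x(1-\delta))|<1 .
\]
Fix a set $\Lambda$ of $\lfloor\rho n\rfloor$ vertices of degree $1$, where $\rho\in(0,p_1)$ is so small that any $2\rho n$ vertices have total degree at most $\ell/4$. Select unexplored vertices of $\Lambda$ while there are any, and then follow the degree-greedy rule. Stop at the first pause with $U\le\delta^2\ell$, and let $H$ be the remaining graph. This happens at time $1-\delta+o(1)$, and $U=\delta^2\ell+o(n)$.

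\medskip\noindent\emph{(i) No guess is made.}
Just before a first guess we have $L=J=F=W=0$. Then \eqref{eq:B1}--\eqref{eq:xbar} give $\phi(\phi(\bar x(s)))-\bar x(s)=o(1)$. By (SC), the left side is bounded away from $0$ for $s\le1-\delta/2$. So w.o.p.\ $H$ is reached without guessing.

Write $d'_v$ for degrees in $H$. For fixed $K$, Lemma~\ref{lem:fluid} and \eqref{eq:xbar} give
\begin{equation}\label{eq:trunc}
\sum_{v\in H:\,d_v\le K}d'_v(d'_v-1)\le\sum_{k\le K}\sum_jj(j-1)N_{k,j}\le\nu_0U+o(n).
\end{equation}
The absence of guesses and the bound on the leftmost sum hold w.o.p., so they also hold for $\UG$.

\medskip\noindent\emph{(ii) Large degrees disappear.}
The steps that select from $\Lambda$ pair at most $\ell/2$ half-edges, so all of $\Lambda$ is explored before we stop. The neighbour of an explored vertex of initial degree $1$ is explored too. Hence no vertex of $H$ has a neighbour in $\Lambda$ in $G$. We claim that in both models there is $\theta<1$ such that, for large $n$,
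\begin{equation}\label{eq:tail}
\PP(v\text{ has no neighbour in }\Lambda)\le\theta^{d_v}\qquad(v\notin\Lambda).
\end{equation}
In $\CM$, pairing the half-edges of $v$ one at a time gives the bound $(1-|\Lambda|/\ell)^{d_v/2}$.

For $\UG$, let $\Omega_i$ be the set of simple graphs with degrees $\bar d$ in which $v$ has $i$ neighbours in $\Lambda$. Given a graph in $\Omega_i$, choose a neighbour $u\notin\Lambda$ of $v$. Choose also a vertex $w\in\Lambda$ whose neighbour $w'$ is not in $N[u]$. There are at least $|\Lambda|/2$ choices of $w$, because $N[u]$ has total degree $o(n)$. Replacing the edges $vu,ww'$ by $vw,uw'$ gives a graph in $\Omega_{i+1}$, and each graph in $\Omega_{i+1}$ arises in at most $(i+1)\ell$ ways. With $a=|\Lambda|/(2\ell)$, this yields
\[
|\Omega_{i+1}|\ge a\,\frac{d_v-i}{i+1}\,|\Omega_i| .
\]
So $\sum_i|\Omega_i|\ge(1+a)^{d_v}|\Omega_0|$, which proves \eqref{eq:tail}.

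By \eqref{eq:tail}, w.h.p.\ all degrees in $H$ are at most $C\log n$ for a constant $C$. Moreover,
\[
\EE\sum_{v\in H:\,d_v>K}d_v^2\le n\sup_{k>K}k^2\theta^k .
\]
Fix $\nu\in(\nu_0,1)$. Using Markov's inequality and \eqref{eq:trunc}, and letting $K\to\infty$, we find that w.h.p.
\begin{equation}\label{eq:sub}
\sum_{v\in H}d'_v(d'_v-1)\le\nu U .
\end{equation}

\medskip\noindent\emph{(iii) No component has two cycles.}
Condition on a past for which these bounds hold. In the first model, $H$ is a Configuration Model. A component with more edges than vertices contains a path $v_1,\dots,v_k$, with $k\ge1$, and two further edges joining $v_1$ and $v_k$ to vertices of the path.

To count these structures, choose the $v_i$ in turn, each with an ordered pair of its half-edges. By \eqref{eq:sub} there are at most $\nu U-2i$ choices once $i$ vertices have been chosen. The far ends of the two further edges can be chosen in at most $(kC\log n)^2$ ways. So the expected number of structures is at most
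\[
\sum_{1\le k\le\nu U/2}\frac{(kC\log n)^2}{U-1-2k}\prod_{i=0}^{k-1}\frac{\nu U-2i}{U-1-2i}=\mathcal O\Bigl(\frac{\log^2n}n\Bigr).
\]

In the second model, $H$ is this Configuration Model conditioned on being simple. By \eqref{eq:sub}, the expected number of loops plus pairs of parallel edges is at most $\nu/2+\nu^2/4+o(1)$. So the conditioning event has probability at least $1/4$ for large $n$, and the same conclusion holds. This proves (a).

\paragraph*{Part (b).}
By Theorem~\ref{thm:asym}(b) we may assume that (WC) holds and (SC) fails. Then $\phi$ is not constant, so it is strictly decreasing and $x_*<1$. The proof of \eqref{eq:psi} shows that (WC) implies $|\phi'|\le1$ on $[x_*,1]$.

Suppose that $(p_k)$ is the limit, weakly and in mean, of distributions $p^{[j]}$ that violate (WC). Take degree sequences satisfying (FM) for each $p^{[j]}$, and let $j=j(n)\to\infty$ slowly enough. The resulting sequence satisfies (FM) with limit $(p_k)$, and Theorem~\ref{thm:asym}(b) gives $\sigma_{DG}(G)<\alpha(G)$ w.h.p. We find such approximations in the first two cases below, and treat the third directly.

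\medskip\noindent\emph{(i) $p_1>0$.}
Remove mass $\varepsilon\lambda$ from $p_1$ and renormalise. This replaces $\phi$ by $\phi_\varepsilon=(\phi-\varepsilon)/(1-\varepsilon)\le\phi$, whose fixed point is at most $x_*$. If $|\phi'(x_*)|=1$, convexity gives $|\phi_\varepsilon'|>1$ at that fixed point, so $\phi_\varepsilon$ violates (WC).

Otherwise $\phi(\phi(x_0))=x_0$ for some $x_0<x_*$. Put $y_0=\phi(x_0)>x_*$ and $y_\varepsilon=\phi_\varepsilon(x_0)=y_0-\varepsilon(1-y_0)/(1-\varepsilon)$. For small $\varepsilon$ we have $y_\varepsilon>x_*$, and so
\[
\phi(y_\varepsilon)\le x_0+\frac{\varepsilon(1-y_0)}{1-\varepsilon}<x_0+\varepsilon(1-x_0).
\]
Thus $\phi_\varepsilon(\phi_\varepsilon(x_0))<x_0<\phi_\varepsilon(x_0)$, and again (WC) is violated.

\medskip\noindent\emph{(ii) $p_1=0$, and either $p_2=0$ or $p_0+p_2=1$.}
If $p_2=0$, truncate the distribution and use the observation on minimum degree three in Section~\ref{sec:apps}. If $p_0+p_2=1$, add a little mass at $3$, so that $\phi_\varepsilon(x)=(1-\varepsilon)(1-x)+\varepsilon(1-x)^2$. Then $\phi_\varepsilon\circ\phi_\varepsilon$ vanishes at $0$ with derivative $1-\varepsilon^2$, which violates (WC).

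\medskip\noindent\emph{(iii) $p_1=0<p_2$, and $p_m>0$ for some $m\ge3$.}
Take degree sequences with $n_1=0$. After the isolated vertices, degree-greedy selects a vertex $v$ of degree $2$. If $m=3$, Proposition~\ref{prop:cost} finishes the proof, so let $m\ge4$.

As in the proof of that proposition, with probability bounded away from zero this step blocks two non-adjacent vertices and leaves $2(m-1)$ witnesses of degree $m-1\ge3$. Given this, the free half-edges of the witnesses all stay silent until time $2/3$ with probability at least $3^{-2(m-1)^2}$.

By Lemma~\ref{lem:fluid} and \eqref{eq:few}, w.o.p.\ there are unexplored vertices of degree $2$ at all pauses up to time $2/3$. So the witnesses are not selected, and they still have degree $m-1$ at $\tau(1/2)$. At that pause $b=1-\phi(\bar x(1/2))+o(1)$ is bounded away from zero. Hence the number of unexplored vertices of degree $m-1$, which is at least $N_{m,m-1}-W$, is linear in $n$.

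Apply Lemma~\ref{lem:sym} to the output of degree-greedy on the graph remaining at $\tau(1/2)$. With probability bounded away from zero, no witness is ever activated. Replacing $v$ by its two neighbours then enlarges the final independent set. \qed

\section{Possible extensions}

When (WC) holds but (SC) fails, we have shown that the loss $\alpha(G)-\sigma_{DG}(G)$ is $o_\PP(n)$ and that it need not vanish. We have not determined its order for a given degree sequence, nor for the Erd\H{o}s--R\'enyi graph with $\lambda=e$. We have also made no attempt to optimise the constant in Theorem~\ref{thm:asym}(b).

That theorem uses the fact that a vertex is selected before its neighbours are inspected. It does not cover algorithms that look ahead or that contract vertices of degree $2$. It would be interesting to know on which degree distributions such algorithms are optimal.

\end{document}
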